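\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MCSP}[1]{\mbox{{\sc Max CSP}$(#1)$}}
\newcommand{\NP}{\mbox{\bf NP}}
\newcommand{\PO}{\mbox{\bf PO}}
\newcommand{\APX}{\mbox{\bf APX}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\phi}{\varphi}

\title{The approximability gap of $d$-valued {\sc Max CSP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
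\maketitle

\begin{abstract}
An instance of {\sc Max CSP} asks for an assignment that satisfies as many
of the given constraints as possible. Jonsson, Klasson and Krokhin proved
that, over a three-element domain, every finite set of constraint types gives
a problem that is either polynomial-time solvable or \APX-complete. Thapper
and \v{Z}ivn\'y later found the boundary of tractability for all finite
domains. We determine how far apart the two sides of this dichotomy are. Over
a $d$-element domain, every such problem is either solvable exactly in
polynomial time or \NP-hard to approximate within $1-2^{-O(d)}d^{-d/2}$,
whatever the number and the arities of the constraint types. This is optimal
up to the factor $2^{O(d)}$: we construct \APX-complete problems with unary
and binary constraints that can be approximated within $1-2^{O(d)}d^{-d/2}$.
The proof rests on a description of the tractable cases by supermodularity on
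certain pairs of values.
\end{abstract}

\section{Introduction and Related Work}

A dichotomy theorem in approximation says that each problem in some family is
either solvable exactly or hard to approximate within some constant. The
constant depends on the problem, and such a theorem does not say how close to
1 it can be. We study this question for maximum constraint satisfaction
problems.

Let $D$ be a set with $d\ge2$ elements. An $n$-ary {\em predicate} is a
function $f:D^n\to\{0,1\}$. We treat its values as integers, and we also
identify $f$ with the relation $f^{-1}(1)$. A {\em language} is a finite set
$\F$ of predicates, none of them identically 0.

\begin{definition}
An instance of $\MCSP\F$ is a list of {\em constraints}
$f(x_{i_1},\ldots,x_{i_n})$, where $f\in\F$ and the $x_{i_j}$ are variables.
One has to assign values from $D$ to the variables so that the number of
satisfied constraints is maximum. In the weighted version the constraints
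have positive integer weights, and the satisfied weight is maximized.
\end{definition}

A variable may occur several times in a constraint. Unless we say otherwise,
a constraint may occur several times in the list.

For $d=2$, each problem $\MCSP\F$ is in \PO\ or is
\APX-complete~\cite{Creignou,KSTW}. Jonsson, Klasson and Krokhin~\cite{JKK}
proved this for $d=3$, where the tractable languages are those whose core is
supermodular on a chain. They proposed two directions for further work:
larger domains, and more precise inapproximability bounds. The first was
pursued for languages with fixed-value constraints~\cite{DJKK} and for
$d=4$~\cite{JKT}. It was completed by Thapper and \v{Z}ivn\'y~\cite{TZ}, who
showed that, even for rational-valued functions on any finite domain, either
the basic linear programming relaxation is exact or {\sc Max Cut} reduces to
the problem. We claim no novelty for the qualitative dichotomy.

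In the second direction, Raghavendra~\cite{Raghavendra} showed that the
approximation threshold of $\MCSP\F$ is the integrality gap of a semidefinite
program, assuming the Unique Games Conjecture (a proof of the conjecture has
recently been announced~\cite{UG}; we do not use it). This identifies the
threshold of each language, but gives no estimate of its distance from 1.
Thus the following problem remains.

\begin{problem}\label{problem}
Given $d$, how well can a problem $\MCSP\F$ over a $d$-element domain be
approximated if it cannot be solved exactly?
\end{problem}

The gadgets of~\cite{TZ} are obtained by linear programming duality, from
systems indexed by the $d^{d^2}$ binary operations on $D$. The direct
estimate of their weights is doubly exponential in $d$. At the other extreme,
the standard hard problem {\sc Maximum $d$-colourable Subgraph} has threshold
$1-\Theta(1/d)$~\cite{KKLP}.

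We show that the answer to Problem~\ref{problem} is
\[
1-d^{-d/2}\,2^{\pm O(d)}.
\]
Theorem~\ref{main} gives the hardness bound, with explicit constants, and
Theorem~\ref{optimal} gives matching examples. Theorem~\ref{main} also
describes the tractable cores by a condition which, for $d=3$, is the one
found in~\cite{JKK}. The hardness result of~\cite{JKK} is stated even for
instances without repeated constraints. Our examples show that this addition
is false for large domains unless $\mbox{\bf P}=\NP$, which is why we allow
repetitions. Repeated variables are needed as well: with $k$ distinct
variables in every clause, satisfiability can be approximated within
$1-2^{-k}$.

Our proof does not use the earlier classifications, but it borrows several
ideas from them. Two-element sets on which a unary function is optimal, and
their geometry, are central in~\cite{TZ}. The graph used to orient these sets
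goes back to Takhanov~\cite{Takhanov} and to Kolmogorov and
\v{Z}ivn\'y~\cite{KZ}, and was adapted to {\sc Max CSP} in~\cite{JKT}. Our
examples combine a fractional version of the 1-defect chains of~\cite{JKT}
with the threshold functions of H{\aa}stad~\cite{Hastad94} and of Alon and
V\~u~\cite{AV}. There are two new ingredients. First, for predicates, linear
systems with fewer than $d$ equations suffice to build a hardness gadget.
Second, constants can be simulated with $2^{O(d)}$ constraints, whereas the
usual method spends one constraint on each of up to $d^d$ maps.

Section~\ref{prelim} collects the definitions and tools. Section~\ref{mainsec}
states and proves the two theorems, and Section~\ref{concl} lists what remains
open.

\section{Preliminaries}\label{prelim}

We first describe the reductions that we use, and then the form of
supermodularity that governs tractability.

\subsection{Approximability}

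\subsubsection{Definitions}

An algorithm {\em approximates a problem within} $\alpha\le1$ if it always
finds a solution of value at least $\alpha\cdot\Opt$. For the classes \PO\
and \APX\ and for \APX-completeness, see~\cite{Ausiello}. Every problem
$\MCSP\F$ is in \APX. The problem {\sc Max Cut}, in which we allow multiple
edges, is \APX-complete~\cite{Ausiello}, and it is \NP-hard to approximate
within any constant greater than $16/17$~\cite{Hastad01}.

\begin{lemma}\label{Lred}
Let $\Lambda\ge1$ be a constant. Suppose that a graph with maximum cut $\mu$
can be turned in polynomial time into an instance of $\MCSP\F$ with
$\Opt\le\Lambda\mu$, and that a solution of value $\Opt-\Delta$ can be turned
in polynomial time into a cut of size at least $\mu-\Delta$. Then $\MCSP\F$
is \APX-complete and \NP-hard to approximate within $1-1/(20\Lambda)$.
\end{lemma}
\begin{proof}
This is an $L$-reduction, which gives the first claim~\cite{Ausiello}. An
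approximation within $1-1/(20\Lambda)$ yields a cut of size at least
$\frac{19}{20}\mu$, and $19/20>16/17$.
\end{proof}

\subsubsection{Reduction techniques}

A {\em tuple of} $\F$ is a pair $(f,\bt)$ with $f\in\F$ and $\bt\in f$. Let
$\F'=\{f'\mid f\in\F\}$ be a language on a set $D'$, with $f'$ of the same
arity as $f$. A map $\phi:D\to D'$ {\em preserves} $(f,\bt)$ if
$\phi(\bt)\in f'$. It is a {\em homomorphism} if it preserves all tuples of
$\F$, and an {\em endomorphism} if moreover $f'=f$ for all $f$ and $D'=D$. A
language is a {\em core} if all its endomorphisms are permutations. Every
language has an idempotent endomorphism whose image induces a core. Passing
to this core does not change the optimum of any instance, and solutions can
be transferred in both directions without loss. So it suffices to study
cores.

\begin{definition}
A {\em minor} of $\F$ is a predicate (possibly identically 0) of the form
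\[
R(x_1,\ldots,x_n)=\max_{z_1,\ldots,z_k}f(t_1,\ldots,t_m),
\]
where $f\in\F$ and each $t_j$ is a variable $x_i$, a variable $z_i$, or a
constant from $D$.
\end{definition}

Minors are closed under permuting variables, fixing variables to constants,
and projecting onto a set of coordinates. Let $\A_0$ be the family of unary
minors, viewed as subsets of $D$. We write $\one_A$ for the indicator of $A$.
For a binary minor $R$, put $R[x]=\{y\mid(x,y)\in R\}$.

\begin{lemma}\label{separate}
If $\F$ is a core and $a\ne b$, then some $A_{ab}\in\A_0$ contains $a$ but
not $b$.
\end{lemma}
\begin{proof}
The map that sends $a$ to $b$ and fixes all other elements fails to preserve
some tuple $(f,\bt)$. Replace each occurrence of $a$ in $\bt$ by the variable
$x$.
\end{proof}

A {\em gadget} is a list of constraints in which some variables are
designated as primary. Its {\em size} is the length of the list. It
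{\em computes} the maximum, over the other variables, of the number of
satisfied constraints. This is a function of the primary variables. A
{\em cut gadget} is one that computes a binary function $\Phi$ such that, for
some $a\ne b$ and some $M\ge1$,
\[
\Phi(a,b)=\Phi(b,a)=M,\qquad \Phi(a,a)=\Phi(b,b)=M-1,
\]
and $\Phi\le M-1$ on all other pairs.

\subsection{Supermodularity}

A function $f$ is {\em supermodular} on a chain on $D$ if
$f(\bz)+f(\bw)\le f(\min(\bz,\bw))+f(\max(\bz,\bw))$ for all tuples $\bz,\bw$.
Operations are always applied to tuples coordinatewise. Our algorithms come
from the following theorem, in which $\min$ and $\max$ are replaced by a
random operation.

\begin{theorem}[Kolmogorov, Thapper and \v{Z}ivn\'y~\cite{KTZ}]\label{tract}
Let $\Gamma$ be a finite set of rational-valued functions on $D$. Suppose
that there is a random commutative operation $g:D^2\to D$ such that
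\begin{equation}\label{fpol}
\mathbb{E}\,f(g(\bz,\bw))\ge\tfrac12\bigl(f(\bz)+f(\bw)\bigr)
\end{equation}
for all $f\in\Gamma$ and all $\bz,\bw$. Then, given a non-negatively weighted
sum of functions from $\Gamma$ applied to variables, an assignment maximizing
it can be found in polynomial time.
\end{theorem}

We will require supermodularity only on certain pairs of values.

\begin{definition}\label{edges}
A two-element set $e\subseteq D$ is a {\em short edge} of $\F$ if it is the
set of all maximum points of a sum of at most $2d^2$ functions $\one_A$ with
$A\in\A_0$ (repetitions are allowed). Let
\[
\A=\A_0\cup\{R[a]\cup R[b]\mid R\mbox{ is a binary minor and }\{a,b\}
\mbox{ is a short edge}\}.
\]
A two-element set is an {\em edge} of $\F$ if it is the set of all maximum
points of a sum of any number of functions $\one_A$ with $A\in\A$. We call
$\F$ {\em edge-supermodular} if there is a chain on $D$ such that
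\begin{equation}\label{monge}
R(a,b')+R(b,a')\le R(a,a')+R(b,b')
\end{equation}
for all binary minors $R$ and all edges $\{a,b\}$, $\{a',b'\}$ (possibly
equal) with $a<b$, $a'<b'$.
\end{definition}

Short edges are edges. The next lemma shows that there are many of them: a
non-empty unary minor can be reached from any value in one step.

\begin{lemma}\label{gate}
Let $\F$ be a core, $\emptyset\ne A\in\A_0$ and $w\notin A$. Then $\{w,s\}$
is a short edge for some $s\in A$.
\end{lemma}
\begin{proof}
For $a\in D$ let $u_a=\sum_{b\ne a}\one_{A_{ab}}$. Then $u_a(a)=d-1$, and
$0\le u_a(x)\le d-2$ for $x\ne a$. Let $s$ maximize $u_w$ on $A$, and put
$v=d\,u_w+u_s$. The function $v$ has the unique maximum point $w$ on $D$, and
the unique maximum point $s$ on $A$. Put $\lambda=v(w)-v(s)$, so that
$1\le\lambda\le d^2$. The maximum points of $v+\lambda\one_A$ are $w$ and
$s$, and this function is a sum of $d^2-1+\lambda\le2d^2$ indicators.
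\end{proof}

The following estimate is the source of the term $d^{d/2}$.

\begin{lemma}\label{cost}
Every edge is the set of maximum points of a sum of at most $d^{(d+1)/2}$
functions $\one_A$ with $A\in\A$.
\end{lemma}
\begin{proof}
Let $\{a,b\}$ be an edge, and write $v=\sum_{A\in\A}\lambda_A\one_A$. The
$d-1$ equations
\[
v(a)-v(b)=0,\qquad v(a)-v(x)-\sigma_x=1\quad(x\ne a,b)
\]
have a non-negative solution $(\lambda,\sigma)$, and all their coefficients
lie in $\{0,\pm1\}$. Take a basic non-negative solution and multiply it by
the absolute value of the determinant of the basis. By Cramer's rule and
Hadamard's inequality, we get at most $d-1$ non-zero integers $\lambda_A$,
each at most $(d-1)^{(d-1)/2}$.
\end{proof}

\section{Main result}\label{mainsec}

Put
\[
\delta_d=\frac{1}{2\cdot10^4\cdot6^d\cdot d^{\,d/2+9}}.
\]

\begin{theorem}\label{main}
Let $\F$ be a core on a domain with $d\ge2$ elements. If $\F$ is
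edge-supermodular, then weighted $\MCSP\F$ is in \PO. If it is not, then
unweighted $\MCSP\F$ is \APX-complete and \NP-hard to approximate within
$1-\delta_d$.
\end{theorem}

A language with a one-element core is trivial, and $\delta_d$ decreases with
$d$. Hence, for {\em every} language $\F$ on $d$ elements, $\MCSP\F$ is in
\PO\ or is \NP-hard to approximate within $1-\delta_d$.

\begin{theorem}\label{optimal}
There is a constant $C$ such that, for all sufficiently large $d$, some
language $\F$ of unary and binary predicates on $d$ elements has the
following properties:
\begin{enumerate}
\item unweighted $\MCSP\F$ is \APX-complete;
\item weighted $\MCSP\F$ can be approximated within $1-C^d\,d^{-d/2}$ in
polynomial time;
\item unweighted instances without repeated constraints, over $\F$ or over
its core, can be solved exactly in polynomial time.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has three parts. Subsection~\ref{easy} treats
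edge-supermodular cores. Subsection~\ref{constants} builds a cut gadget from
the minors of any other core, and Subsection~\ref{last} removes the constants
that occur in these minors. Theorem~\ref{optimal} is proved in
Subsection~\ref{examples}.

\subsection{Edge-supermodular cores}\label{easy}

An {\em arc} is an edge with a direction. An orientation of the edges of $\F$
is {\em consistent} if (\ref{monge}) holds for all binary minors and any two
(possibly equal) arcs $(a,b)$, $(a',b')$ of the orientation.

\begin{lemma}\label{linear}
If there is a consistent orientation, then there is an injective linear
combination $\ell$ of the functions $\one_A$, $A\in\A$, such that directing
each edge towards its larger value of $\ell$ is consistent, provided $\F$ is
a core. In particular, a core is edge-supermodular if and only if it has a
consistent orientation.
\end{lemma}
\begin{proof}
Let $\ell_0(x)=\sum\bigl(R(x,b')-R(x,a')\bigr)$, where the sum is over all
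binary minors $R$ and all arcs $(a',b')$ of the given orientation. This is a
linear combination of indicators of unary minors. By (\ref{monge}), no
summand decreases along an arc $(a,b)$ of the orientation, so
$\ell_0(a)\le\ell_0(b)$. If $\ell_0(a)=\ell_0(b)$, then (\ref{monge}) is an
equality whenever $\{a,b\}$ is its first edge. By transposing minors, it is
also an equality whenever $\{a,b\}$ is its second edge. Such edges can
therefore be directed arbitrarily. By Lemma~\ref{separate}, a small
perturbation of the coefficients makes $\ell_0$ injective while keeping all
strict inequalities between its values.
\end{proof}

For the rest of this subsection, let $\F$ be an edge-supermodular core, and
orient its edges by such a function $\ell$. Write $x\preceq y$ if there is a
directed path, possibly of length 0, from $x$ to $y$. This is a partial
order, and we extend it to tuples coordinatewise. For every minor $R$ of
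arity at least 2,
\begin{equation}\label{paths}
R(x,\by')+R(x',\by)\le R(x,\by)+R(x',\by')
\qquad\mbox{if }x\preceq x'\mbox{ and }\by\preceq\by'.
\end{equation}
To see this, walk from $x$ to $x'$ and from $\by$ to $\by'$, changing one
coordinate along one arc at each step, and add up (\ref{monge}) over all
pairs of steps.

\begin{lemma}\label{zeros}
Let $R$ be a binary minor and $(x,y)\notin R$. Let $\{x,h\}$ and $\{y,k\}$ be
edges with $(h,y),(x,k)\in R$. Then either $x\prec h$ and $k\prec y$, or
$h\prec x$ and $y\prec k$. In the first case, $R$ contains no pair $(x',y')$
with $x'\preceq x$ and $y'\succeq y$.
\end{lemma}
\begin{proof}
If $h$ and $k$ were both above, or both below, $x$ and $y$ respectively, then
(\ref{paths}) would give $(x,y)\in R$. Now let $x'\preceq x\prec h$ and
$k\prec y\preceq y'$. By (\ref{paths}),
$R(x',y)-R(x',k)\le R(x,y)-R(x,k)=-1$, so $R(x',y)=0$. Then
$R(h,y')-R(x',y')\ge R(h,y)-R(x',y)=1$, so $R(x',y')=0$.
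\end{proof}

\begin{lemma}\label{decomp}
If $R$ is a minor and $\bw\notin R$, then there is a set $I$ of one or two
coordinates such that no tuple in $R$ agrees with $\bw$ on $I$.
\end{lemma}
\begin{proof}
Take a minimal non-empty set $I$ on which no tuple of $R$ agrees with $\bw$,
and let $S$ be the projection of $R$ onto $I$. Suppose that $|I|\ge3$. For
$i\in I$, consider the values that, substituted for $w_i$, turn $\bw|_I$ into
a member of $S$. They form a unary minor, which omits $w_i$ and is non-empty
by minimality. By Lemma~\ref{gate}, it contains a value $k_i$ such that
$\{w_i,k_i\}$ is an edge. For two indices $i,j\in I$, these edges are both
directed away from $w_i,w_j$ or both directed towards them. Fix the other
coordinates of $S$ as in $\bw$. The resulting binary minor contradicts
Lemma~\ref{zeros}.
\end{proof}

We now construct operations that satisfy (\ref{fpol}) for the sets in $\A$.

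\begin{lemma}\label{chains}
There are commutative operations $g_1,\ldots,g_N$ on $D$ such that, for all
$a,b\in D$, we have $g_1(a,b)\preceq\cdots\preceq g_N(a,b)$ and
\begin{equation}\label{unary}
|\{i\mid g_i(a,b)\in A\}|\ge\tfrac N2\bigl(\one_A(a)+\one_A(b)\bigr)
\qquad\mbox{for all }A\in\A.
\end{equation}
\end{lemma}
\begin{proof}
The points $p_x=(\one_A(x))_{A\in\A}$, $x\in D$, are distinct. Let $P$ be the
polyhedron of all points that lie coordinatewise below some convex
combination of them. Its vertices are among the $p_x$. A bounded
one-dimensional face of $P$ joins two points $p_x,p_y$, contains no third
0/1 point, and is the set of maximum points of a linear functional with
non-negative integer coefficients. Hence $\{x,y\}$ is an edge of $\F$. We
regard $\ell$ as a linear functional on $P$.

We claim that every rational point $m$ of a bounded face $Q$ of $P$ is a
rational convex combination of vertices of $Q$ that form a chain under
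$\preceq$. We use induction on the dimension, as in a pulling triangulation.
Let $p_v$ be the vertex of $Q$ that maximizes $\ell$. From every vertex $p_x$
of the polytope $Q$, there is a path to $p_v$ along one-dimensional faces on
which $\ell$ increases. Thus $x\preceq v$. If $m\ne p_v$, the ray from $p_v$
through $m$ leaves $Q$ at a rational point of a proper face. Take a chain for
that point and add $v$ to it. This proves the claim.

Given $\{a,b\}$, choose a rational point $m\in P$ with $m\ge(p_a+p_b)/2$
whose coordinate sum is maximum. The face that contains $m$ in its relative
interior is bounded. Otherwise it would have a recession direction $-r$ with
$r\ge0$, $r\ne0$, and $m+\varepsilon r$ would lie in $P$ for small
$\varepsilon>0$. Apply the claim to $m$. Let $N$ be a common denominator of
the coefficients obtained for all $\{a,b\}$. Define
$g_1(a,b),\ldots,g_N(a,b)$ by listing the chain in increasing order, each
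element being repeated $N$ times its coefficient.
\end{proof}

Since predicates take only the values 0 and 1, these operations work for all
minors.

\begin{proposition}\label{allminors}
Let $R$ be a minor, let $\bz\in R$, and let $\bw$ be a tuple of the same
length.
\begin{enumerate}
\item We have $g_i(\bz,\bw)\in R$ for at least $N/2$ indices $i$.
\item If $\bw\in R$, then $g_i(\bz,\bw)\in R$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
For unary minors both statements are contained in (\ref{unary}).

(1) We use induction on the arity. Write $g_i(\bz,\bw)=(x_i,\by_i)$, where
$x_i=g_i(z_1,w_1)$, and suppose that $Z=\{i\mid(x_i,\by_i)\notin R\}$ has
more than $N/2$ elements. The induction hypothesis for the minor
$R(z_1,\cdot)$ gives $t\in Z$ with $(z_1,\by_t)\in R$. Then (\ref{unary}) for
the unary minor $R(\cdot,\by_t)$ gives $s\in Z$ with $(x_s,\by_t)\in R$. But
by (\ref{paths}),
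\[
R(x_s,\by_t)+R(x_t,\by_s)\le R(x_s,\by_s)+R(x_t,\by_t)=0,
\]
a contradiction.

(2) By Lemma~\ref{decomp} we may assume that $R$ is binary. Let
$\bz=(a,a')$, $\bw=(b,b')$, $x_j=g_j(a,b)$ and $y_j=g_j(a',b')$. Suppose that
$(x_i,y_i)\notin R$. By (\ref{unary}), the two projections of $R$ contain
$x_i$ and $y_i$ respectively. So Lemmas~\ref{gate} and~\ref{zeros} apply,
and, after transposing $R$ if necessary,
\begin{equation}\label{quadrant}
(x,y)\notin R\quad\mbox{whenever }x\preceq x_i\mbox{ and }y\succeq y_i.
\end{equation}
If we reverse the order, renumber $g_j$ as $g_{N+1-j}$, and transpose $R$,
then (\ref{quadrant}) keeps its form and $i$ becomes $N+1-i$. Hence we may
assume that $i>N/2$.

By (\ref{unary}) for the minors $R(\cdot,a')$ and $R(\cdot,b')$, there are
$s,t\le i$ with $(x_s,a'),(x_t,b')\in R$. Exchanging $\bz$ and $\bw$ if
necessary, assume that $s\le t$. Put $B=R[x_t]$. Then $b'\in B$, and
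$y_i\notin B$ by (\ref{quadrant}). So $a'\notin B$ by (\ref{unary}), that is,
$(x_t,a')\notin R$.

Lemma~\ref{gate} gives short edges $\{x_t,h\}$ and $\{a',k\}$ with
$(h,a'),(x_t,k)\in R$. If $x_t\prec h$, then Lemma~\ref{zeros} contradicts
$(x_s,a')\in R$. Thus $h\prec x_t$. Put $A=R[h]$. The set $A\cup B$ belongs
to $\A$ and contains $a'$ and $b'$, so $y_i\in A\setminus B$. By
(\ref{paths}), the function $\one_B-\one_A$ is non-decreasing with respect to
$\preceq$. It equals $-1$ at $y_i$, and therefore at all of
$y_1,\ldots,y_i$. So $B$ contains $y_j$ for fewer than $N/2$ indices $j$.
Since $b'\in B$, this contradicts (\ref{unary}).
\end{proof}

By Proposition~\ref{allminors}, a uniformly random operation $g_i$ satisfies
(\ref{fpol}) for all $f\in\F$. Theorem~\ref{tract} now gives the tractability
part of Theorem~\ref{main}. We will need one more consequence.

\begin{lemma}\label{rigid}
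The identity is the only endomorphism of an edge-supermodular core.
\end{lemma}
\begin{proof}
Let $\sigma$ be an endomorphism. By Proposition~\ref{allminors}(2), each map
$\pi_i(x)=g_i(x,\sigma(x))$ is an endomorphism, and hence a permutation. So
$\sum_x\ell(\pi_i(x))$ does not depend on $i$. As
$\pi_1(x)\preceq\cdots\preceq\pi_N(x)$, all the maps $\pi_i$ coincide. By
(\ref{unary}), every unary minor that contains $x$ or $\sigma(x)$ then
contains $\pi_1(x)$. Lemma~\ref{separate} gives $x=\pi_1(x)=\sigma(x)$.
\end{proof}

\begin{remark}
For $d=3$ the order $\preceq$ is total. Indeed, let $D=\{a,b,c\}$ with $a,b$
incomparable. The values $g_i(a,b)$ omit one of $a,b$, say $b$. By
(\ref{unary}), the set $A_{bc}$ contains one of these values, hence contains
$a$, and hence contains all of them. So they all equal $a$, contradicting
(\ref{unary}) for $A_{ba}$. By (\ref{paths}) and
\cite[Lemma~6.3]{BKR}, $\F$ is then supermodular on the chain $\preceq$.
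Conversely, supermodularity on a chain passes to minors. So for $d=3$ we
recover the criterion of~\cite{JKK}.
\end{remark}

\subsection{When constants are available}\label{constants}

\begin{proposition}\label{gadget}
Let $\F$ be a core on at most $d$ elements that is not edge-supermodular.
Then there is a cut gadget of size at most $75\,d^{(d+9)/2}$ whose predicates
are unary and binary minors of $\F$. At most $2^{d+2}$ different minors occur
in it.
\end{proposition}
\begin{proof}
The bounds increase with $d$, so we may assume that $|D|=d$.

Let $A=R[a]\cup R[b]$, where the short edge $\{a,b\}$ is defined by a sum $v$
of at most $2d^2$ indicators. Then $\max_x\bigl(R(x,y)+v(x)\bigr)$ equals
$\one_A(y)$ plus a constant. Fix one such gadget for each
$A\in\A\setminus\A_0$. By Lemma~\ref{cost}, each edge $e$ is then the set of
maximum points of a function $v_e$ computed by a gadget of size at most
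\[
K=(2d^2+1)\,d^{(d+1)/2}\le3\,d^{(d+5)/2}.
\]

Form a graph on the set of all arcs by joining $(a,b)$ to $(a',b')$ if
(\ref{monge}) holds strictly for some binary minor. This relation is
symmetric, and it is preserved when both arcs are reversed. Suppose that no
arc is connected to its reverse. Then the components come in pairs that are
exchanged by reversal. Choosing one component from each pair gives a
consistent orientation, contrary to Lemma~\ref{linear}. Hence there is a path
$e_0,\ldots,e_L$, with $e_i=(a_i,b_i)$ and $L<d^2$, from some arc $e_0=(a,b)$
to $e_L=(b,a)$.

Take variables $x_0,\ldots,x_L$, of which $x_0$ and $x_L$ are primary. For
the moment, suppose that $x_i\in\{a_i,b_i\}$ for all $i$, and let $s_i=0$ if
$x_i=a_i$ and $s_i=1$ if $x_i=b_i$. The minor that joins $e_{i-1}$ to $e_i$
takes the form
\[
R(x_{i-1},x_i)=\alpha s_{i-1}s_i+\beta s_{i-1}+\beta's_i+\mbox{const},
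\qquad\alpha\in\{1,2\},\quad\beta,\beta'\in\{0,\pm1\}.
\]
By Lemma~\ref{separate}, both $s_i$ and $1-s_i$ are given by unary minors.
Take $2/\alpha$ copies of $R(x_{i-1},x_i)$. By adding at most three unary
constraints on each of the two variables, we obtain
$2s_{i-1}s_i-s_{i-1}-s_i=-|s_{i-1}-s_i|$, up to a constant. Include these
constraints, at most 8 in number, for each $i=1,\ldots,L$.

Finally, attach 17 copies of the gadget for $v_{e_i}$ to each $x_i$. At most
16 other constraints involve $x_i$, so moving $x_i$ into $\{a_i,b_i\}$ from
outside gains at least 1. When all $x_i$ lie in their edges, the value is
$M-\sum_i|s_{i-1}-s_i|$ for a constant $M$. Since $s_0=s_L$ exactly when
$x_0\ne x_L$, we have a cut gadget.

Its size is at most $8L+17(L+1)K\le25d^2K\le75\,d^{(d+9)/2}$. It uses at most
$2^d$ unary minors and at most $2^d+d^2$ binary minors, and
$d^2\le2^{d+1}$.
\end{proof}

\subsection{Removing the constants}\label{last}

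The usual way to simulate constants in a core is to introduce a variable for
each value and force these variables to form an automorphism. This may take
up to $d^d$ constraints, which is more than we can afford. We will instead
force a weaker condition, and use the gadget of a language $\F'$ that cannot
be distinguished from $\F$ by a small number of tuples.

A {\em system} is a set of constraints with predicates from $\F$. A
{\em solution} of a system is an assignment that satisfies all of them. Put
$q=2^{d+2}d^2$, and note that $q\ge d^4$.

\begin{lemma}\label{pin}
Let $\F$ be a core on $D$. There are a system $\Sigma$ on a set $B$ of at
most $d$ variables, with $|\Sigma|<6^{d+1}d^4$, and a core
$\F'=\{f'\mid f\in\F\}$ on a set $B'\subseteq B$, such that the following
hold.
\begin{enumerate}
\item Any set of at most $q$ tuples of $\F'$ is preserved by some solution
$c:B\to D$ of $\Sigma$.
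\item For every solution $c$ of $\Sigma$, any set of at most $q$ tuples of
$\F$ is preserved by some map $\phi:D\to B'$ with $\phi(c(b))=b$ for all
$b\in B'$.
\item If $\F'$ is edge-supermodular, then so is $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=1/(2q)$ and $n_0=d^2/\eta=2^{d+3}d^4$.

\medskip\noindent\underline{Forcing injectivity.}
Let $\rho(n)$ be the largest number of variables in a system that has at most
$n$ constraints, has a solution, and has only injective solutions. The
function $\rho$ is non-decreasing, with values in $\{1,\ldots,d\}$. So there
is $n=3^jn_0$, with $0\le j<d$, such that $\rho(n)=\rho(3n)$. Call this value
$r$, and let $\Sigma_0$ be a system that attains $\rho(n)$, on a set $B$ of
$r$ variables. We will use the following fact.
\begin{quote}
$(*)$ Any set of at most $3n$ tuples of $\F$ is preserved by a map
$\pi:D\to D$ whose image has at most $r$ elements.
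\end{quote}
Indeed, regard the tuples as a system with variable set $D$. The identity is
a solution. Take a solution $\pi$ with the smallest image, and identify the
variables on which $\pi$ agrees. The resulting system has a solution, and all
its solutions are injective. So it has at most $\rho(3n)=r$ variables.

\medskip\noindent\underline{Definition of $\Sigma$ and $\F'$.}
Start with $\Sigma_0$. As long as some constraint on $B$ is satisfied by a
positive fraction, smaller than $1-\eta$, of the solutions of the current
system, add it to the system. There are at most $d^d$ solutions initially,
and at least one always remains. So the process stops after at most
$\eta^{-1}d\ln d\le n_0$ steps. The final system $\Sigma$ has
$|\Sigma|\le2n\le\frac{16}{3}6^dd^4$. For $f\in\F$, define a relation on $B$
by
\[
f^*=\{\bt\mid c(\bt)\in f\mbox{ for some solution $c$ of $\Sigma$}\}.
\]
Since the process has stopped, a uniformly random solution $c$ of $\Sigma$
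satisfies
\begin{equation}\label{most}
\Pr[c(\bt)\in f]\ge1-\eta\qquad\mbox{for all }f\in\F,\ \bt\in f^*.
\end{equation}
Let $\F'$ be the core of $\{f^*\mid f\in\F\}$, induced on the image $B'$ of
an idempotent endomorphism $\tau$. Statement (1) follows from (\ref{most}),
because $q\eta<1$.

\medskip\noindent\underline{Proof of (2).}
Let $T$ be the given set of tuples. The constraints of $\Sigma$, evaluated at
$c$, give at most $2n$ further tuples of $\F$. As $q\le n$, we can take a map
$\pi$ as in $(*)$ that preserves all these tuples. Then $\pi c$ is a solution
of $\Sigma$. It is injective, so it is a bijection from $B$ onto the image of
$\pi$. Put $\psi=(\pi c)^{-1}\pi:D\to B$. Then $\psi c$ is the identity. For
$(f,\bt)\in T$ we have $\pi c(\psi(\bt))=\pi(\bt)\in f$, so
$\psi(\bt)\in f^*$. Thus $\phi=\tau\psi$ is as required. In particular, no
$f'$ is empty.

\medskip\noindent\underline{Proof of (3).}
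Let $\F'$ be edge-supermodular. We show that it is isomorphic to $\F$.
Lemmas~\ref{decomp} and~\ref{rigid} apply to $\F'$ (they are trivial if
$|B'|=1$).

Suppose that a map $D\to B'$ fails to preserve a tuple of $\F$. By
Lemma~\ref{decomp}, there is a set of at most two points such that every map
agreeing with it on these points fails to preserve the same tuple. There are
at most $d^4$ choices of two points and their images. Hence there is a set of
at most $d^4$ tuples of $\F$ such that every map $D\to B'$ preserving them is
a homomorphism. By (2), there is a homomorphism $\phi$ from $\F$ to $\F'$.

In the same way, there is a set of at most $d^4$ tuples of $\F'$ such that
every map $B'\to B'$ preserving them is an endomorphism. Let $c$ be a
uniformly random solution of $\Sigma$. By (\ref{most}), with probability at
least $1-d^4\eta\ge1/2$ the map $\phi c|_{B'}$ is an endomorphism of $\F'$,
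and then it is the identity by Lemma~\ref{rigid}. The number of maps
$s:B'\to D$ for which $\phi s$ is the identity is
$\prod_{b\in B'}|\phi^{-1}(b)|\le2^d$. So one such map $s$ equals $c|_{B'}$
with probability at least $2^{-d-1}>\eta$. By (\ref{most}), $s$ is a
homomorphism from $\F'$ to $\F$. Now $s\phi$ is an endomorphism of the core
$\F$, so $\phi$ is injective. Thus $\phi$ and $s$ are mutually inverse
homomorphisms.
\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{main}]
Let $\F$ be a core that is not edge-supermodular, and take $\Sigma$ and $\F'$
from Lemma~\ref{pin}. By part (3) of that lemma and Proposition~\ref{gadget},
there is a cut gadget over the minors of $\F'$, with parameters $a,b,M$ and
size $G\le75\,d^{(d+9)/2}$. Fix one defining expression for each of the at
most $2^{d+2}$ minors in it.

Consider a graph with $m$ edges and maximum cut $\mu\ge m/2$. Our instance
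has the variables $B$ and a variable $x_v$ for each vertex $v$. It contains
$mG$ copies of each constraint of $\Sigma$. For each edge $uv$ of the graph,
it also contains a copy of the gadget with primary variables $x_u,x_v$. In
these copies, each minor is replaced by the constraint in its defining
expression. Here $f'$ becomes $f$, the maximized variables become fresh
variables, and each constant, being an element of $B'$, becomes the
corresponding variable of $\Sigma$. Put $W=mG|\Sigma|+m(M-1)$.

We first show that $\Opt\ge W+\mu$. For each minor in the gadget and each of
its at most $d^2$ members, choose a tuple of $\F'$ that witnesses this
membership. This gives at most $q$ tuples, which are preserved by a solution
$c$ of $\Sigma$. A maximum cut gives an assignment with values in $B'$ that
satisfies $m(M-1)+\mu$ constraints in the copies of the gadget. Extend it by
the chosen witnesses and by the identity on $B$, and compose it with $c$. The
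result has value at least $W+\mu$.

Next we turn any assignment $\xi$ of value $V$ into a cut of size at least
$V-W$. If $\xi$ violates a constraint of $\Sigma$, then
$V\le mG|\Sigma|\le W$, and any cut will do. Otherwise $c=\xi|_B$ is a
solution of $\Sigma$. Read each defining expression in $\F$, interpreting its
constants through $c$. This gives a unary or binary relation on $D$. Choose a
witnessing tuple of $\F$ for each member of each of these relations. There
are at most $q$ such tuples, so Lemma~\ref{pin}(2) gives a map $\phi$ that
preserves them and restores the constants. It maps each of these relations
into the corresponding minor of $\F'$. Hence $\phi\xi$ satisfies at least
$V-mG|\Sigma|$ constraints in the copies of the original gadget. The set
$\{v\mid\phi\xi(x_v)=a\}$ therefore defines a cut of size at least $V-W$. The
map $\phi$ depends only on $c$, so it can be read from a fixed table.

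It follows that $\Opt=W+\mu$. The instance has $(|\Sigma|+1)Gm$ constraints,
so Lemma~\ref{Lred} applies with $\Lambda=2(|\Sigma|+1)G$. Finally,
\[
20\Lambda\le40\cdot6^{d+1}d^4\cdot75\,d^{(d+9)/2}
=18000\cdot6^d\,d^{(d+17)/2}\le1/\delta_d.\qedhere
\]
\end{proof}

\subsection{Optimality of the gap}\label{examples}

We use the following theorem, proved by H{\aa}stad~\cite{Hastad94} when $n$
is a power of 2 and by Alon and V\~u~\cite{AV} in general.

\begin{theorem}[\cite{Hastad94,AV}]\label{weights}
For every $n$ there is a function $h:\{\pm1\}^n\to\{\pm1\}$ of the form
$h(x)=\mathrm{sign}(w_0+\sum_jw_jx_j)$ such that every representation of this
form with integer weights has a weight of absolute value at least
$n^{n/2}2^{-O(n)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Let $n=d-5$, take $h$ from Theorem~\ref{weights}, and let
$S=\{h(x)\cdot(1,x)\mid x\in\{\pm1\}^n\}$. Some vector has positive inner
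product with every member of $S$. After changing the signs of some
coordinates throughout $S$, we may assume that this vector is non-negative.
So
\[
\gamma=\max_w\,\min_{s\in S}\,w\cdot s>0,
\]
where $w$ ranges over the probability vectors indexed by $0,\ldots,n$. Fix a
rational optimal $w$. Rounding the entries of $(n+1)w/\gamma$ to the nearest
integers keeps all these inner products positive. Theorem~\ref{weights}
therefore gives $\gamma\le2^{O(n)}n^{-n/2}\le C^dd^{-d/2}$ for a constant
$C$.

By the minimax theorem, some convex combination of members of $S$ has all
coordinates at most $\gamma$. By Carath\'eodory's theorem, we may write it as
$\sum_{p\in Q}\nu(p)s(p)$, where $|Q|=n+2$, $s(p)\in S$, and $\nu$ is a
probability distribution on $Q$. Put $B_j=\{p\in Q\mid s(p)_j=-1\}$ for
$0\le j\le n$. Then
\begin{equation}\label{game}
\nu(B_j)\ge\frac{1-\gamma}2\ \mbox{ for all }j,\qquad
\sum_jw_j\one_{B_j}(p)\le\frac{1-\gamma}2\ \mbox{ for all }p\in Q.
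\end{equation}

Let $D=\{0\}\cup Q\cup\{a,b\}$, a disjoint union. The language $\F$ consists
of the unary predicates $\{0\}$, $B_j\cup\{a\}$ and $B_j\cup\{b\}$ for
$0\le j\le n$, and of two binary predicates $R_a,R_b$, where
\[
R_c(x,y)=1\iff x\notin\{a,b\}\ \mbox{ or }\ (x=c\mbox{ and }y\ne0).
\]

\medskip\noindent\underline{Proof of (1).}
Let $v=\sum_jw_j(\one_{B_j\cup\{a\}}+\one_{B_j\cup\{b\}})$. Then
$v(a)=v(b)=1$, and $v\le1-\gamma$ elsewhere by (\ref{game}). The function
\[
\Psi(x,x')=\max_y\bigl(R_a(x,y)+R_b(x',y)+\one_{\{0\}}(y)\bigr)
\]
is at most 3. On $\{a,b\}^2$ it equals 2 at $(a,b)$ and 1 elsewhere. Choose
$K\ge4/\gamma$ such that all $Kw_j$ are integers. Then
$\Psi(x,x')+\Psi(x',x)+Kv(x)+Kv(x')$ is computed by a cut gadget over $\F$
itself, with $M=2K+3$. Placing a copy on each of the $m$ edges of a graph
gives an instance with optimum $m(M-1)+\mu$, and Lemma~\ref{Lred} applies.

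\medskip\noindent\underline{Proof of (2).}
Order $D$ linearly, with $0$ least and $a,b$ above $Q$. Define a random
commutative operation $g$ as follows. Choose $\min$ or $\max$, each with
probability $1/2$, and then replace the value on $(a,b)$ and $(b,a)$ by one
independent sample from $\nu$. Call the left side of (\ref{fpol}) minus its
right side the {\em surplus} of $f$ at $\bz,\bw$.

A unary function has surplus 0 at every pair other than $\{a,b\}$. At
$\{a,b\}$, a function that is constant on $D\setminus\{0\}$ has surplus 0,
and the predicates $B_j\cup\{a\}$ and $B_j\cup\{b\}$ have surplus at least
$-\gamma/2$ by (\ref{game}).

The surplus of $R_c$ at $(x,y),(x',y')$ is always non-negative. Up to
symmetry, there are four cases.
\begin{itemize}
\item If $\{x,x'\}=\{a,b\}$, the output satisfies $R_c$ and at most one input
does. Here the surplus is at least $1/2$.
\item If $x,x'\notin\{a,b\}$, the output satisfies $R_c$.
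\item Let $x\notin\{a,b\}$ and $x'\in\{a,b\}$. If $\min$ was chosen, the
output satisfies $R_c$. If $\max$ was chosen, it satisfies $R_c$ whenever
$(x',y')$ does.
\item If $x=x'\in\{a,b\}$, then $R_c(x,\cdot)$ is constant on
$D\setminus\{0\}$, so the surplus is 0.
\end{itemize}

For $c\in\{a,b\}$, lower the value of each predicate $B_j\cup\{c\}$ at $c$
from 1 to $1-\gamma$. Now all surpluses are non-negative, so the modified
instance can be solved exactly by Theorem~\ref{tract}. The modified value of
any assignment lies between $1-\gamma$ times its true value and its true
value. We obtain an approximation within $1-\gamma$.

\medskip\noindent\underline{Proof of (3).}
Let $d$ be so large that $(n+1)\gamma\le1/2$. In an instance without repeated
constraints, the sum $u_x$ of all unary constraints on a variable $x$ has
surplus at least $-2(n+1)\gamma/2\ge-1/2$ at $\{a,b\}$.

If $x$ is the first argument of some binary constraint $R_c(x,y)$, merge
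$u_x$ into one such constraint. By the first case above, the function
$R_c(x,y)+u_x(x)$ has non-negative surplus everywhere. Each binary constraint
receives at most one function $u_x$ in this way.

If $x$ is never a first argument, the binary constraints depend on $x$ only
through whether $x=0$. Replace the values of $u_x$ on $D\setminus\{0\}$ by
their maximum. The new function has surplus 0, the optimum is unchanged, and
an optimal solution of the original instance is easily recovered.

Only finitely many functions arise, so Theorem~\ref{tract} applies. Finally,
an instance without repeated constraints over the core of $\F$ lifts to such
an instance over $\F$ with the same optimum.
\end{proof}

\section{Conclusion}\label{concl}

Over a $d$-element domain, the hard problems $\MCSP\F$ are separated from the
exactly solvable ones by a gap of $d^{-d/2}2^{\pm O(d)}$ in the approximation
ratio. Up to the exponential factor, this is the reciprocal of the largest
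weight needed by a threshold function of $d$ variables. It is already
attained by unary and binary predicates.

We have not determined the factor $2^{O(d)}$. Nor have we tried to optimize
$\delta_d$ for small $d$; in particular, the best ratio achievable for a hard
three-valued problem remains open. Theorem~\ref{optimal}(3) raises a further
question. For large domains, forbidding repeated constraints creates new
tractable cases, and it would be interesting to classify them.

\end{document}
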